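# An exact criterion for superhedging duality of American options under proportional transaction costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Temam proved a superhedging duality for American claims in discrete time. They assumed polyhedral solvency cones, absence of arbitrage, and closedness of the set of hedgeable claims. We replace all three assumptions by one condition on pairs of consecutive cones, and prove that this condition is also necessary when the filtration is conditionally atomless. It holds automatically under efficient friction, even in markets with arbitrage. We give the corresponding criterion for other exercise rules. For European claims, it yields a converse to the closedness theorem of Kühn and Molitor. Finally, we prove both the duality and the necessity of the criterion under nondominated model uncertainty.

## 1. Introduction

Let $K_0,\dots,K_T$ be the solvency cones of a market with proportional transaction costs. Write $K_t^0=K_t\cap(-K_t)$ for the space of costless exchanges. *Efficient friction* means that $K_t^0=\{0\}$ for all $t$.

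### Known results

**American claims.** Bouchard and Temam [BT, Theorem 2.1] give a dual description of the hedgeable American claims on a general probability space. They assume that the cones are polyhedral, that there is no arbitrage, and that the set of hedgeable claims is closed in probability. They prove closedness under the condition
$$\xi_t\in L^0(-K_t;\mathcal F_t),\quad \sum_t\xi_t=0\quad\Longrightarrow\quad \xi_t\in K_t^0\ \text{ for all }t. \tag{1}$$
For bid–ask models, (1) is equivalent to robust no-arbitrage (a result of Rokhlin; see [KM, Section 3]). Continuous-time versions of the duality are in [BC, DDK]. Roux and Zastawniak [RZ] treat general exercise policies on finite probability spaces.

**Closedness.** For European claims, Kühn and Molitor [KM] weakened Schachermayer's robust no-arbitrage condition [S] to *prospective strict no-arbitrage* $(\mathrm{NA}^{ps})$, and proved it sufficient for closedness. Jacka, Berkaoui and Warren [JBW] showed that the European cone is closed if and only if certain auxiliary cones are closed. Pennanen [P, Theorem 8] and Pennanen and Perkkiö [PP] proved general closedness theorems under the hypothesis that the adapted recession directions form a linear space.

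**Model uncertainty.** In the framework of Bouchard and Nutz [BN], superhedging dualities with transaction costs were proved in [BDT] and [BB]. Both concern European claims and assume efficient friction and a no-arbitrage condition. The American duality of [ADOT] is for frictionless markets.

### What is new

1. We give a condition that is sufficient for the Bouchard–Temam duality on every filtration and necessary on conditionally atomless ones (Theorem 1). The cones are arbitrary, and arbitrage is allowed.
2. We give such a criterion for other exercise rules (Theorem 3). In particular, $(\mathrm{NA}^{ps})$ is necessary for the European duality on conditionally atomless filtrations (Corollary 4).
3. We prove the criterion under nondominated uncertainty (Theorem 5). To my knowledge, this is the first duality for American claims with transaction costs in the framework of [BN]. For European claims and polyhedral cones, it removes the efficient friction assumption.

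## 2. Setting and results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space with completed $\sigma$-fields and $\mathcal F_0$ trivial. A *random cone* is a measurable map whose values are closed convex cones in $\mathbb R^d$. We write $K^*=\{z:z\cdot x\ge0\ \forall x\in K\}$, and $L^0(K;\mathcal G)$ for the set of $\mathcal G$-measurable selectors of $K$. Relations between random variables hold almost surely.

A *market* is a pair $(K,G)$ of adapted sequences of random cones. A *claim* is an adapted $\mathbb R^d$-valued process $\vartheta$. A *hedge* of $\vartheta$ from $x\in\mathbb R^d$ is an adapted process $V$, with $V_{-1}:=x$, such that
$$V_{s-1}-V_s\in K_s,\qquad V_s-\vartheta_s\in G_s \tag{2}$$
for $0\le s\le T$. The main cases are:

- **American:** $G=K$. This is the definition in [BT].
- **European:** $G_t=\mathbb R^d$ for $t<T$, and $G_T=K_T$.
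- **Exercise allowed on sets $E_t\in\mathcal F_t$:** $G_t=K_t$ on $E_t$, and $G_t=\mathbb R^d$ elsewhere.

Let $\Gamma(\vartheta)$ be the set of $x$ from which $\vartheta$ can be hedged, and put $\mathcal A=\{\vartheta:0\in\Gamma(\vartheta)\}$. Then $x\in\Gamma(\vartheta)$ if and only if $\vartheta-x\in\mathcal A$. Closures are taken in probability.

For $Q\sim P$, let $\mathcal D(Q)$ be the set of adapted $Q$-integrable processes $Z$ such that, for all $t$,
$$Z_t\in G_t^*,\qquad \bar Z_t:=E_Q\Big[\sum_{s\ge t}Z_s\,\Big|\,\mathcal F_t\Big]\in K_t^*.$$
Let $\Gamma_Q^*(\vartheta)$ be the set of $x\in\mathbb R^d$ such that
$$E_Q\sum_t Z_t\cdot\vartheta_t\le \bar Z_0\cdot x \tag{3}$$
for every $Z\in\mathcal D(Q)$ with $\sum_t(Z_t\cdot\vartheta_t)^-\in L^1(Q)$. We say that **duality holds** if $\Gamma(\vartheta)=\Gamma_Q^*(\vartheta)$ for all claims $\vartheta$ and all $Q\sim P$. For $G=K$, this is the equivalence asserted in [BT, Theorem 2.1].

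Call the filtration *diffuse* (conditionally atomless) if, for each $t<T$, some real $\mathcal F_{t+1}$-measurable variable has an almost surely atomless conditional law given $\mathcal F_t$. For example, it suffices that one asset price has conditional densities.

The *noise extension* of a market is the same market on $\Omega\times[0,1]^T$, with an independent uniform variable revealed at each date $1,\dots,T$. Its filtration is diffuse.

**Theorem 1 (American claims).** *Let $G=K$ be any adapted sequence of random cones. The following are equivalent.*

*(a) For each $t<T$,*
$$v\in L^0(K_t^0;\mathcal F_t)\ \text{ and }\ v\in K_{t+1}\ \text{a.s.}\quad\Longrightarrow\quad -v\in K_{t+1}\ \text{a.s.} \tag{L}$$

*(b) For some, or equivalently every, $Q\sim P$, there is a bounded $Z\in\mathcal D(Q)$ with $Z_t,\bar Z_t\in\operatorname{ri}K_t^*$ for all $t$.*

*(c) Duality holds in the noise extension.*

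*These conditions imply that $\mathcal A$ is closed and that duality holds in the given market. If the filtration is diffuse and (L) fails, there is a claim with $0\in\Gamma_P^*(\vartheta)$ and $\Gamma(\vartheta)=\emptyset$.*

Under efficient friction (L) is vacuous, so duality holds with no further assumption. Condition (1) implies (L): take $\xi_t=v$, $\xi_{t+1}=-v$, and all other trades zero.

If $\mathbb R^d_+\setminus\{0\}\subset\operatorname{int}K_t$ and $K_t\ne\mathbb R^d$, as under the hypotheses of [BT], then $\operatorname{ri}K_t^*\subset(0,\infty)^d$. Thus (b) also supplies the strictly positive dual element of their theorem.

The next result identifies what the dual inequalities describe when no hypothesis is made.

**Theorem 2.** *In every market and for every $Q\sim P$,*
$$\Gamma_Q^*(\vartheta)=\{x:\vartheta-x\in\overline{\mathcal A}\}.$$
*It suffices to test (3) on those $Z\in\mathcal D(Q)$ for which every $(1+|\vartheta_t|)|Z_t|$ is bounded. In particular, duality holds if and only if $\mathcal A$ is closed.*

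For general markets we use the following structural hypothesis.

**(H)** For each $t$ and almost every $\omega$, either $K_t(\omega)$ and $G_t(\omega)$ are both polyhedral, or $(-K_t(\omega))\cap G_t(\omega)$ is a linear space.

This always holds in the American case. For exercise sets $E_t$, it holds if $K_t$ is polyhedral outside $E_t$.

Let $\mathcal H_t$ be the set of pairs $(x,\vartheta)$, with $x\in L^0(\mathbb R^d;\mathcal F_t)$, for which some adapted $V_t,\dots,V_T$ satisfy (2) for $s\ge t$, where $V_{t-1}:=x$. Components $\vartheta_s$ with $s<t$ are ignored. Set $\mathcal F_{T+1}=\mathcal F_T$, so that $\mathcal H_{T+1}$ imposes no constraint. Define
$$\mathcal N_t=\{x:(x,0)\in\mathcal H_t\}.$$
The general criterion is that, for each $t<T$,
$$y\in L^0((-K_t)\cap G_t;\mathcal F_t)\cap\mathcal N_{t+1}\quad\Longrightarrow\quad -y\in\mathcal N_{t+1}. \tag{R}$$
This implication is trivially true for $t=T$.

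**Theorem 3.** *Assume (H).*

*(i) If (R) holds, then $\mathcal A$ is closed and duality holds.*

*(ii) If the filtration is diffuse and (R) fails, there is a claim with $0\in\Gamma_P^*(\vartheta)$ and $\Gamma(\vartheta)=\emptyset$.*

Put $A_s^t=\sum_{r=s}^tL^0(-K_r;\mathcal F_r)$. Condition $(\mathrm{NA}^{ps})$ of [KM] says that $A_0^t\cap(-A_t^T)\subset A_t^T$ for all $t$.

**Corollary 4 (European claims).** *For polyhedral cones and a diffuse filtration, $A_0^T$ is closed if and only if $(\mathrm{NA}^{ps})$ holds.*

The "if" part is due to [KM, Theorem 2.5]. The nondominated result, Theorem 5, is stated in Section 7.

### Standard tools

We use the measurability calculus of [RW, Chapter 14]. Closed-valued measurable maps into $\mathbb R^d$ are stable under finite intersections, measurable translations and polarity. Where they are nonempty, they have a pointwise dense sequence of measurable selectors. Sublevel sets of Carathéodory functions are such maps. We also use two further facts.

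- **Random subsequences** (Kabanov–Stricker; see [BT, Lemma 5.1]). If the $u^n$ are $\mathcal G$-measurable and $\liminf|u^n|<\infty$, there are $\mathcal G$-measurable indices $n_k\uparrow\infty$ along which $u^{n_k}$ converges almost surely.
- **Representation** [JBW, Section 4]. A closed convex cone in $L^0(\mathbb R^d;\mathcal G)$ that is stable under multiplication by bounded nonnegative $\mathcal G$-measurable scalars equals $L^0(N;\mathcal G)$ for a $\mathcal G$-measurable random cone $N$.

## 3. Closedness

The set $\mathcal H_t$ is a convex cone. It is stable under multiplication by nonnegative $\mathcal F_t$-measurable scalars and under pasting along countable $\mathcal F_t$-measurable partitions. Also, for $\mathcal F_t$-measurable $a$,
$$(x,\vartheta)\in\mathcal H_t\iff(x+a,\vartheta+a)\in\mathcal H_t. \tag{4}$$

**Lemma A.** *Let $K,G\subset\mathbb R^d$ be closed convex cones satisfying the alternative in (H), and let $L$ be a subspace. Then the cone*
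$$C=(K\times G)+\{(\ell,-\ell):\ell\in L\}$$
*is closed. Moreover, $(x-u,u-\theta)\in C$ if and only if some $y\in u+L$ satisfies $x-y\in K$ and $y-\theta\in G$.*

*Proof.* The last assertion is the definition of $C$, with $y=u+\ell$. If $K$ and $G$ are polyhedral, then so is $C$.

Otherwise $(-K)\cap G$ is linear. Suppose that $(k,g)+(\ell,-\ell)=0$ with $(k,g)\in K\times G$. Then $\ell=-k=g\in(-K)\cap G$, and hence $-(k,g)\in K\times G$. A sum of closed convex cones is closed if, in every representation of zero, each summand lies in the lineality space of its cone [R, Corollary 9.1.3]. So $C$ is closed. ∎

**Proposition B.** *Assume (H). If the implication (R) holds at all dates $s\ge t$, then $\mathcal H_t$ is closed.*

The idea of postponing reversible trades comes from [KM]. Here it is implemented by a linear projection.

*Proof.* We use backward induction, starting from the closed set $\mathcal H_{T+1}$. Suppose that $\mathcal H_{t+1}$ is closed. The space
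$$\mathcal L=\{y\in L^0(\mathbb R^d;\mathcal F_t):\ y\in\mathcal N_{t+1},\ -y\in\mathcal N_{t+1}\}$$
is closed and stable under multiplication by $\mathcal F_t$-measurable scalars. Hence $\mathcal L=L^0(L;\mathcal F_t)$ for a random subspace $L$. Let $C(\omega)$ be the cone of Lemma A built from $K_t(\omega)$, $G_t(\omega)$ and $L(\omega)$.

Let $\mathcal S$ be the set of triples $(x,u,\vartheta)$, with $x$ and $u$ both $\mathcal F_t$-measurable, such that
$$u\in L^\perp,\qquad (u,\vartheta)\in\mathcal H_{t+1},\qquad (x-u,u-\vartheta_t)\in C.$$
This set is closed. It is stable under nonnegative $\mathcal F_t$-measurable scaling and under countable $\mathcal F_t$-pasting.

We claim that $(x,\vartheta)\in\mathcal H_t$ if and only if $(x,u,\vartheta)\in\mathcal S$ for some $u$. Note that adding an element of $\mathcal L$ to the initial position does not affect membership in $\mathcal H_{t+1}$. So, given a hedge $V$, we may take for $u$ the projection of $V_t$ onto $L^\perp$. Conversely, given $(x,u,\vartheta)\in\mathcal S$, Lemma A and measurable selection give $y\in u+\mathcal L$ with
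$$x-y\in K_t,\qquad y-\vartheta_t\in G_t,\qquad (y,\vartheta)\in\mathcal H_{t+1}. \tag{5}$$
This proves the claim.

Now let $(x^n,u^n,\vartheta^n)\in\mathcal S$, with $(x^n,\vartheta^n)\to(x,\vartheta)$ almost surely. Put
$$B=\{|u^n|\to\infty\},\qquad \alpha_n=\frac{1_B}{1+|u^n|}.$$
Along an $\mathcal F_t$-measurable random subsequence, $\alpha_n(x^n,u^n,\vartheta^n)$ converges to some $(0,u,0)\in\mathcal S$ with $|u|=1_B$. By (5), some $y\in u+\mathcal L$ satisfies the hypothesis of (R). Thus $y\in\mathcal L$, so $u\in L\cap L^\perp=\{0\}$. It follows that $P(B)=0$.

Therefore $u^n$ converges along an $\mathcal F_t$-measurable random subsequence to some $u'$. Then $(x,u',\vartheta)\in\mathcal S$, and so $(x,\vartheta)\in\mathcal H_t$. ∎

Since $\mathcal A=\{\vartheta:(0,\vartheta)\in\mathcal H_0\}$, conditions (H) and (R) imply that $\mathcal A$ is closed.

## 4. Proofs of Theorems 2 and 3(i)

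By translation, it suffices to treat $x=0$ in Theorem 2. All expectations in this section are under $Q$.

**Step 1: claims in $\mathcal A$ satisfy (3).** Let $V$ hedge $\vartheta$ from $0$, and let $Z$ be as in (3). Put $m_s=\bar Z_s\cdot V_{s-1}$ and $m_{T+1}=0$. Then
$$m_s\ \ge\ \bar Z_s\cdot V_s\ =\ Z_s\cdot V_s+E[m_{s+1}|\mathcal F_s]\ \ge\ Z_s\cdot\vartheta_s+E[m_{s+1}|\mathcal F_s]. \tag{6}$$
The conditional expectation is defined by localisation on the $\mathcal F_s$-measurable sets $\{|V_s|\le n\}$, so $V$ need not be integrable. Backward induction gives
$$m_s\ge E\Big[\sum_{r\ge s}Z_r\cdot\vartheta_r\,\Big|\,\mathcal F_s\Big].$$
For $s=0$ this is (3).

**Step 2: claims in $\overline{\mathcal A}$ satisfy (3).** Fix $Z\in\mathcal D(Q)$, and consider the polyhedral market
$$K'_s=\{x:\bar Z_s\cdot x\ge0\}\supset K_s,\qquad G'_s=\{x:Z_s\cdot x\ge0\}\supset G_s.$$
The process $Z$ is also a dual element for this market.

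We check (R) for $(K',G')$. A variable $y$ satisfying its hypothesis at date $t$ yields a solution $V$ of (2) for $s\ge t$, with $\vartheta=0$, $V_{t-1}=0$ and $V_t=y$. By (6) and backward induction, $m_s\ge0$ for $s\ge t$. Since $m_t=0$, forward induction in (6) gives
$$m_s=\bar Z_s\cdot V_s=Z_s\cdot V_s=0\qquad(s\ge t).$$
Thus $-V$ satisfies the same constraints, which proves (R).

By Proposition B, the set $\mathcal A'$ of hedgeable claims in $(K',G')$ is closed. It therefore contains $\overline{\mathcal A}$. Now apply Step 1 in the market $(K',G')$.

**Step 3: claims outside $\overline{\mathcal A}$ violate (3).** This is the separation argument of [BT]. Let $\vartheta\notin\overline{\mathcal A}$. Let $X$ be the Banach space of claims $\eta$ with finite norm
$$\|\eta\|=E\sum_t\frac{|\eta_t|}{1+|\vartheta_t|}.$$
Then $\vartheta\in X$, and $\overline{\mathcal A}\cap X$ is a closed convex cone in $X$. By Hahn–Banach there is an adapted $Z$, with every $(1+|\vartheta_t|)|Z_t|$ bounded, such that
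$$E\sum_tZ_t\cdot\eta_t\le0<E\sum_tZ_t\cdot\vartheta_t\qquad(\eta\in\mathcal A\cap X).$$

For bounded $g\in L^0(G_t;\mathcal F_t)$, the claim $\eta_s=-g1_{\{s=t\}}$ is hedged by $V=0$. Hence $Z_t\in G_t^*$. For bounded $k\in L^0(K_t;\mathcal F_t)$, the claim $\eta_s=-k1_{\{s\ge t\}}$ is hedged by $V=\eta$. Hence $\bar Z_t\in K_t^*$. So $Z\in\mathcal D(Q)$, and (3) fails.

This proves Theorem 2. Together with Proposition B, it proves Theorem 3(i). ∎

## 5. Proof of Theorem 3(ii)

The construction generalises the two-asset example of nonclosedness due to Grigoriev [G]; see also [JBW, Section 2].

**Lemma C.** *Suppose that the filtration is diffuse. Let $\delta\ge0$ be finite and $\mathcal F_{t+1}$-measurable, with $P(\delta>0)>0$. Then there is a finite $\mathcal F_{t+1}$-measurable $f\ge0$ such that $f\delta$ has no finite $\mathcal F_t$-measurable upper bound.*

*Proof.* Put $B=\{\delta>0\}$. Let $U$ be $\mathcal F_{t+1}$-measurable with atomless conditional law given $\mathcal F_t$. A regular version of $F(u)=P(B\cap\{U\le u\}\mid\mathcal F_t)$ is continuous in $u$. Hence, for $\varepsilon>0$,
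$$P(B\cap\{F(U)\le\varepsilon\}\mid\mathcal F_t)=\min\{\varepsilon,P(B\mid\mathcal F_t)\}. \tag{7}$$
In particular $F(U)>0$ almost surely on $B$. Set $f=1/(\delta F(U))$ on $B$, and $f=0$ elsewhere.

Suppose that $f\delta\le h$, with $h$ finite and $\mathcal F_t$-measurable. On $\{h<n\}$, the left side of (7) vanishes for $\varepsilon=1/n$. Thus $P(B\mid\mathcal F_t)=0$ on every set $\{h<n\}$. This contradicts $P(B)>0$. ∎

Let $t$ be the last date at which (R) fails, and let $y$ witness the failure. By Proposition B, $\mathcal N_{t+1}$ is closed. So $\mathcal N_{t+1}=L^0(N;\mathcal F_{t+1})$ for a random cone $N$. Since $-y\notin\mathcal N_{t+1}$, the variable $\delta=\operatorname{dist}(-y,N)$ is positive with positive probability. Take $f$ from Lemma C, and define
$$\vartheta_s=fy\,1_{\{s>t\}},\qquad \vartheta^n_s=(f\wedge n)\,y\,1_{\{s>t\}}.$$

To hedge $\vartheta^n$ from $0$, take $V_s=0$ for $s<t$ and $V_t=ny$. This is allowed because $y\in(-K_t)\cap G_t$. The hedge can be continued by (4), because $(n-f\wedge n)y\in\mathcal N_{t+1}$. Hence $\vartheta\in\overline{\mathcal A}$, and Theorem 2 gives $0\in\Gamma_P^*(\vartheta)$.

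If $V$ hedged $\vartheta$ from any initial endowment, (4) would give $V_t-fy\in N$. Then
$$f\delta=\operatorname{dist}(-fy,N)\le|V_t|,$$
contrary to Lemma C. So $\Gamma(\vartheta)=\emptyset$. ∎

## 6. American and European claims

### Proof of Theorem 1

For $G=K$, hypothesis (H) holds and $(-K_t)\cap G_t=K_t^0$. Moreover $\mathcal N_t=L^0(K_t;\mathcal F_t)$ for $t\le T$. Indeed, a hedge of zero from $x$ gives $x=(x-V_t)+V_t\in K_t$. Conversely, from $x\in K_t$ one can take $V_s=0$ for all $s\ge t$.

Thus (R) is exactly (L), and the last two assertions of Theorem 1 follow from Theorem 3.

**(a) ⇔ (c).** If (L) holds in the noise extension, it clearly holds in the original market. For the converse, take a product-measurable version of $v$, apply (L) for almost every fixed value of the noise, and use Fubini's theorem. The extension is diffuse, so in it (L) is equivalent to duality.

For the remaining implications, recall that a point $z\in K^*$ lies in $\operatorname{ri}K^*$ if and only if $K\cap z^\perp=K\cap(-K)$.

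**(b) for some $Q$ ⇒ (a).** Let $v$ satisfy the hypothesis of (L). Then $v\cdot Z_t=v\cdot\bar Z_t=0$, so $E_Q[v\cdot\bar Z_{t+1}|\mathcal F_t]=0$. Since $v\cdot\bar Z_{t+1}\ge0$, this product vanishes. Hence $v\in K_{t+1}^0$.

**(a) ⇒ (b) for every $Q$.** First we show:

> If $\vartheta\in\mathcal A$, $\vartheta_s=0$ for $s<t$, and $\vartheta_t=k\in K_t$, then $k\in K_t^0$.

Let $V$ be a hedge from $0$. By (2), $V_{s-1}-\vartheta_s\in K_s$, so $V_{s-1}\in K_s$ for $s\le t$. We prove by induction that $V_{s-1}\in K_s^0$ for $s\le t$. This holds for $s=0$. If it holds for some $s<t$, then $V_s\in K_s$ and
$$-V_s=(V_{s-1}-V_s)-V_{s-1}\in K_s.$$
So $V_s\in K_s^0\cap K_{s+1}$, and (L) gives $V_s\in K_{s+1}^0$. Finally, $-k=(V_{t-1}-k)-V_{t-1}\in K_t$, as asserted.

For bounded $Z\in\mathcal D(Q)$, put
$$\rho(Z)=E_Q\sum_t\big[\dim(K_t\cap Z_t^\perp)+\dim(K_t\cap\bar Z_t^\perp)\big].$$
For a convergent series with terms $z_n\in K^*$, we have $K\cap(\sum z_n)^\perp=\bigcap_n(K\cap z_n^\perp)$. Therefore $\rho$ attains its infimum at $Z=\sum c_nZ^n$, where $(Z^n)$ is a minimising sequence and the constants $c_n>0$ make the series converge uniformly.

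Suppose that $K_t\cap Z_t^\perp\ne K_t^0$ with positive probability. Choose a bounded $\mathcal F_t$-measurable selector $k$ of $K_t\cap Z_t^\perp$ with $P(k\notin K_t^0)>0$. The claim $k1_{\{s=t\}}$ is then outside the closed set $\mathcal A$. Theorem 2 gives a bounded $Z'\in\mathcal D(Q)$ with $E_Q[Z'_t\cdot k]>0$. Passing from $Z$ to $Z+Z'$ increases none of the dimensions in $\rho$, and lowers one of them on $\{Z'_t\cdot k>0\}$. This contradicts minimality.

The same argument with the claim $k1_{\{s\ge t\}}$ shows that $K_t\cap\bar Z_t^\perp=K_t^0$. ∎

The induction above also shows that, under (L), the hedges of zero from zero form a linear space. Given this observation, closedness in the American case can alternatively be deduced from [P, Theorem 8]. That route does not give Theorem 3(i), because (R) does not imply such linearity.

### Proof of Corollary 4

In the European case, $\mathcal A=\{\vartheta:\vartheta_T\in A_0^T\}$. Condition (R) reads
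$$L^0(-K_t;\mathcal F_t)\cap(-A_{t+1}^T)\subset A_{t+1}^T\qquad(t<T),$$
which follows at once from $(\mathrm{NA}^{ps})$.

Conversely, assume (R) and let $v\in A_0^t\cap(-A_t^T)$. Then $v\in A_0^T$. Suppose that $v\in A_s^T$ for some $s<t$, and write $v=\xi+a$ with $\xi\in L^0(-K_s;\mathcal F_s)$ and $a\in A_{s+1}^T$. Then $-\xi=a-v\in A_{s+1}^T$. By (R), $\xi\in A_{s+1}^T$, so $v\in A_{s+1}^T$. Induction gives $v\in A_t^T$.

Thus (R) is equivalent to $(\mathrm{NA}^{ps})$, and Theorems 2 and 3 apply. ∎

### Examples

For bid price $b$ and ask price $a$, let
$$K[b,a]=\{x\in\mathbb R^2:x^1+sx^2\ge0\text{ for all }s\in[b,a]\}.$$
Take any diffuse filtration, and put $v=(-1,1)$.

1. **American duality holds while European duality fails.** Let $T=1$, $K_0=K[\frac12,1]$ and $K_1=K[1,2]$. The constant price $1$ is consistent, so there is no arbitrage. We have $v\in(-K_0)\cap K_1$ and $-v\notin K_1$. Hence (1) and $(\mathrm{NA}^{ps})$ both fail, and $A_0^1$ is not closed. But (L) holds, by efficient friction. It still holds with $K_1=K[3,4]$, where there is a sure arbitrage.

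2. **European duality holds while American duality fails.** Let $T=2$, $K_0=K_2=K[1,1]$ and $K_1=K[1,2]$. Then $A_t^2=L^0(-K_2;\mathcal F_2)$ for every $t$, so $(\mathrm{NA}^{ps})$ holds. But $v$ violates (L) at $t=0$. So the condition of [KM] cannot replace (1) in [BT].

Some assumption on the filtration is needed for necessity: on a finite space with polyhedral cones, $\mathcal A$ is always closed.

## 7. Nondominated model uncertainty

We use the framework of [BN]. Let $S$ be a Polish space, $\Omega_t=S^t$ and $\Omega=\Omega_T$. Let $\mathcal F_t$ be the universal $\sigma$-field on $\Omega_t$. For $t<T$ and $\omega\in\Omega_t$, let $\mathcal P_t(\omega)$ be a nonempty convex set of probabilities on $S$, and assume that $\mathcal P_t$ has analytic graph. Let $\mathcal P$ consist of all $P_0\otimes\dots\otimes P_{T-1}$, where each $P_t$ is a universally measurable selector of $\mathcal P_t$. "Quasi-surely" (q.s.) means almost surely under every $P\in\mathcal P$.

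Let $K_t$ and $G_t$ be Borel random cones on $\Omega_t$ satisfying (H) at every $\omega$. Define $\Gamma$, $\mathcal H_t$, $\mathcal N_t$, (R) and (L) as before, with all relations holding quasi-surely. For each $P\in\mathcal P$, the set $\Gamma_P^*(\vartheta)$ is defined as in Section 2.

**Theorem 5.** *If (R) holds, then for every Borel claim $\vartheta$,*
$$\Gamma(\vartheta)=\bigcap_{P\in\mathcal P}\Gamma_P^*(\vartheta). \tag{8}$$
*Conversely, suppose that all measures in all the sets $\mathcal P_t(\omega)$ are atomless and that (R) fails. Then, for some Borel claim, the left side of (8) is empty and the right side contains $0$.*

The identifications of (R) in Section 6 remain valid quasi-surely. So for American claims the criterion is (L), and under efficient friction (8) needs no no-arbitrage assumption. For European claims with polyhedral cones, the criterion is quasi-sure $(\mathrm{NA}^{ps})$. Condition (R) is not required to hold under the individual measures $P\in\mathcal P$.

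Hahn–Banach separation is replaced by the following finite-dimensional lemma, a variant of the Helly-type theorems in [R, Section 21].

**Lemma D.** *Let $K,G$ be as in Lemma A, and let $D\subset\mathbb R^d\times\mathbb R$ be a convex cone containing $0$, not necessarily closed. Assume that every $y\in(-K)\cap G$ with $z\cdot y\ge0$ for all $(z,c)\in D$ satisfies $z\cdot y=0$ for all $(z,c)\in D$. Then, for $x,\theta\in\mathbb R^d$, the following are equivalent.*

*(i) Some $y$ satisfies $x-y\in K$, $y-\theta\in G$, and $z\cdot y\ge c$ for all $(z,c)\in D$.*

*(ii) $(a+z)\cdot x\ge a\cdot\theta+c$ whenever $a\in G^*$, $(z,c)\in D$ and $a+z\in K^*$.*

*Proof.* If (i) holds, then $(a+z)\cdot x\ge(a+z)\cdot y\ge a\cdot\theta+c$, which is (ii).

For the converse, let $L=\{y:z\cdot y=0\ \forall(z,c)\in D\}$, and let $C$ be the closed cone of Lemma A. Its dual is
$$C^*=\{(b,a)\in K^*\times G^*:b-a\in L^\perp\}.$$
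By Lemma A and the bipolar theorem, (i) holds if the following system has a solution $u\in L^\perp$:
$$b\cdot(x-u)+a\cdot(u-\theta)\ge0\quad\forall(b,a)\in C^*,\qquad z\cdot u-c\ge0\quad\forall(z,c)\in D. \tag{9}$$

Suppose that $u\in L^\perp$ solves the homogeneous system obtained by deleting the constant terms. Then $(-u,u)\in C$. So some $y\in u+L$ lies in $(-K)\cap G$, and it satisfies $z\cdot y\ge0$ on $D$. By assumption $y\in L$, so $u=0$.

By compactness of the unit sphere of $L^\perp$, finitely many of the homogeneous inequalities already force $u=0$. The corresponding inequalities in (9) define a compact set. Consequently, if (9) has no solution, some finite subsystem has none.

In that case Farkas' lemma gives a nonnegative combination of the left sides of (9) that is a negative constant on $L^\perp$. Since $C^*$ and $D$ are convex cones, this combination has the form
$$(a+z-b)\cdot u+b\cdot x-a\cdot\theta-c,\qquad (b,a)\in C^*,\ (z,c)\in D.$$
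The vector $a+z-b$ lies in $L^\perp$, so constancy forces $b=a+z$. Negativity then contradicts (ii). ∎

### Proof of Theorem 5

We use dynamic programming with analytic sets, as in [BN], and randomised dual variables, in the spirit of [BDT]. We need these facts from [BS, Chapter 7].

- Analytic sets are universally measurable. They are stable under countable intersections and under Borel images and preimages.
- If $B$ is analytic, with sections $B_\omega$, then $(\omega,\mu)\mapsto\mu(B_\omega)$ is upper semianalytic, that is, its superlevel sets are analytic.
- An analytic set has a universally measurable selector on its projection (Jankov–von Neumann).
- Compositions of universally measurable maps are universally measurable.
- A probability $\mu$ on a product of Polish spaces has a disintegration that is jointly Borel in $\mu$ and the first coordinate.

The inclusion "$\subset$" in (8) follows from Theorem 2, applied under each $P\in\mathcal P$. We prove the reverse inclusion in Steps 1–4.

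**Step 1: the dual recursion.** Fix a Borel claim $\vartheta$. We define sets of points $\zeta=(z,c,m)\in\mathbb R^d\times\mathbb R\times\mathbb R$. The coordinate $m$ serves only to control integrability.

Put $\hat D_T=\{0\}$. Given $\hat D_t$, let $D_t(\omega)$ consist of all points $(a+z,\ a\cdot\vartheta_t(\omega)+c,\ m')$ such that
$$a\in G_t^*(\omega),\quad (z,c,m)\in\hat D_t(\omega),\quad a+z\in K_t^*(\omega),\quad m'\ge m+|a|(1+|\vartheta_t(\omega)|).$$
Given $D_{t+1}$, let $M_t(\omega)$ be the set of probabilities $\mu(ds,d\zeta)$ on $S\times\mathbb R^{d+2}$ whose first marginal is in $\mathcal P_t(\omega)$ and which satisfy
$$\int|\zeta|\,d\mu<\infty,\qquad \mu\{(s,\zeta):\zeta\in D_{t+1}(\omega,s)\}=1.$$
Then put $\hat D_t(\omega)=\{\int\zeta\,d\mu:\mu\in M_t(\omega)\}$.

By backward induction and the facts above, $D_t$, $M_t$ and $\hat D_t$ have analytic graphs. Also by backward induction, $D_t(\omega)$ and $\hat D_t(\omega)$ are convex cones containing $0$, and $|z|+|c|\le m$ on them. Convexity uses the convexity of $\mathcal P_t(\omega)$.

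For $\lambda\in\{0,1\}$, let
$$W_t^\lambda(\omega)=\{x:z\cdot x\ge\lambda c\ \text{ for all }(z,c,m)\in D_t(\omega)\}.$$
Define $\hat W_t^\lambda$ in the same way from $\hat D_t$. These are closed-valued $\mathcal F_t$-measurable maps. Indeed, $W_t^\lambda(\omega)$ is the zero sublevel set of
$$x\mapsto\sup\{\lambda c-z\cdot x:\zeta\in D_t(\omega),\ |\zeta|\le1\},$$
which is Lipschitz in $x$ and upper semianalytic in $\omega$. The same applies to $\hat W_t^\lambda$.

**Step 2: passing between dates.** We show that, for $t<T$ and $\mathcal F_t$-measurable $y$,
$$y\in\hat W_t^\lambda\ \text{ q.s.}\iff y\in W_{t+1}^\lambda\ \text{ q.s.} \tag{10}$$
The set $B=\{(\omega,x,s):x\notin W_{t+1}^\lambda(\omega,s)\}$ is analytic, being a projection of an analytic set. For fixed $\omega$ and $x$,
$$x\notin\hat W_t^\lambda(\omega)\iff p(B_{\omega,x})>0\ \text{ for some }p\in\mathcal P_t(\omega). \tag{11}$$
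Indeed, if no such $p$ exists, integrating $z\cdot x\ge\lambda c$ against each $\mu\in M_t(\omega)$ shows that $x\in\hat W_t^\lambda(\omega)$. If such a $p$ exists, select measurably, for $s\in B_{\omega,x}$, a point $\zeta(s)\in D_{t+1}(\omega,s)$ with $|\zeta(s)|\le1$ and $z(s)\cdot x<\lambda c(s)$. Set $\zeta(s)=0$ elsewhere. The law of $(s,\zeta(s))$ under $p$ belongs to $M_t(\omega)$ and shows that $x\notin\hat W_t^\lambda(\omega)$.

The forward implication in (10) follows from (11) and Fubini's theorem. For the reverse implication, suppose that $P(y\notin\hat W_t^\lambda)>0$ for some $P\in\mathcal P$. The set
$$\{(\omega,x,p):p\in\mathcal P_t(\omega),\ p(B_{\omega,x})>0\}$$
is analytic, so it has a universally measurable selector $p(\omega,x)$. On $\{y\notin\hat W_t^\lambda\}$, replace the kernel $P_t(\omega)$ of $P$ by $p(\omega,y(\omega))$. The resulting measure belongs to $\mathcal P$ and charges $\{y\notin W_{t+1}^\lambda\}$. This proves (10).

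**Step 3: identifying the hedging sets.** We prove by backward induction that, for both values of $\lambda$ and every $\mathcal F_t$-measurable $x$,
$$(x,\lambda\vartheta)\in\mathcal H_t\iff x\in W_t^\lambda\ \text{ q.s.} \tag{12}$$
Only the instances of (R) at dates $s\ge t$ will be used.

For $\mathcal F_t$-measurable $y$, we have
$$(y,\lambda\vartheta)\in\mathcal H_{t+1}\iff y\in\hat W_t^\lambda\ \text{ q.s.} \tag{13}$$
This is trivial for $t=T$. For $t<T$, it follows from (10) and the induction hypothesis.

Take a pointwise dense sequence $(y_k)$ of $\mathcal F_t$-measurable selectors of $(-K_t)\cap G_t\cap\hat W_t^0$. By (13) with $\lambda=0$ and by (R), each $-y_k$ lies in $\hat W_t^0$ q.s. Hence
$$(-K_t)\cap G_t\cap\hat W_t^0\subset-\hat W_t^0\quad\text{q.s.}$$
This is the hypothesis of Lemma D for $D=\{(z,\lambda c):(z,c,m)\in\hat D_t(\omega)\}$. Apply the lemma with $\theta=\lambda\vartheta_t(\omega)$. It shows that, quasi-surely,
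$$x\in W_t^\lambda\iff (x-K_t)\cap(\lambda\vartheta_t+G_t)\cap\hat W_t^\lambda\ne\emptyset.$$
The intersection is a closed-valued $\mathcal F_t$-measurable map, so it has a measurable selector where it is nonempty. Together with (13), this proves (12). In particular, $\Gamma(\vartheta)=W_0^1$.

**Step 4: realising the dual points.** Fix $\zeta_0=(z_0,c_0,m_0)\in D_0$. We construct $\mathcal F_t$-measurable selectors $\zeta_t=(z_t,c_t,m_t)$ of $D_t$ by forward induction.

Given $\zeta_t$ with $t<T$, use the Jankov–von Neumann theorem to select $Z_t(\omega)\in G_t^*(\omega)$ and $\mu_t(\omega)\in M_t(\omega)$ such that
$$z_t=Z_t+\int z\,d\mu_t,\quad c_t=Z_t\cdot\vartheta_t+\int c\,d\mu_t,\quad m_t\ge|Z_t|(1+|\vartheta_t|)+\int m\,d\mu_t. \tag{14}$$
More precisely, select first as a function of $(\omega,\zeta)\in\operatorname{graph}D_t$, and then substitute $\zeta=\zeta_t(\omega)$. At $t=T$, take $Z_T=z_T$. Then (14) holds with the integrals omitted.

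Let $P_t(\omega)$ be the first marginal of $\mu_t(\omega)$. Let $\zeta_{t+1}(\omega,s)$ be the conditional mean of $\zeta$ given $s$ under $\mu_t(\omega)$, computed with a jointly Borel disintegration. In finite dimensions, a convex set of full measure contains the mean, even if it is not closed. Thus $\zeta_{t+1}(\omega,s)\in D_{t+1}(\omega,s)$ for $P_t(\omega)$-almost every $s$. Set $\zeta_{t+1}=0$ wherever the mean is undefined or this inclusion fails. Then $\zeta_{t+1}$ is an $\mathcal F_{t+1}$-measurable selector of $D_{t+1}$.

Put $P=P_0\otimes\dots\otimes P_{T-1}\in\mathcal P$. The integrals in (14) are the $P$-conditional expectations of $z_{t+1}$, $c_{t+1}$ and $m_{t+1}$ given $\mathcal F_t$. The third relation gives
$$E_P\,m_t\le m_0,\qquad E_P\sum_t|Z_t|(1+|\vartheta_t|)\le m_0.$$
Since $|z_t|+|c_t|\le m_t$, all terms are integrable. The first two relations now give
$$\bar Z_t=z_t\in K_t^*,\qquad c_0=E_P\sum_tZ_t\cdot\vartheta_t.$$
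So $Z\in\mathcal D(P)$, and every $x$ in the right side of (8) satisfies $z_0\cdot x\ge c_0$. As $\zeta_0\in D_0$ was arbitrary, $x\in W_0^1=\Gamma(\vartheta)$. This proves (8).

**Step 5: necessity.** Let $t$ be the last date at which (R) fails, with witness $y$. Apply Steps 1–3 to the zero claim, down to date $t+1$. They show that $\mathcal N_{t+1}$ is the set of quasi-sure selectors of the $\mathcal F_{t+1}$-measurable random cone $N=W_{t+1}^0$. Hence $\delta=\operatorname{dist}(-y,N)$ is positive with positive probability under some $P\in\mathcal P$.

The kernels of $P$ are atomless, and $S$ admits a Borel injection into $\mathbb R$. So the filtration is diffuse under $P$. Take a finite nonnegative Borel $P$-version of the variable $f$ from Lemma C. Replace $y$ by $y1_E$, where $E\subset\Omega_t$ is a Borel set of full $P$-measure on which $y$ is Borel. The new $y$ still satisfies the hypothesis of (R) quasi-surely.

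Define the Borel claims $\vartheta$ and $\vartheta^n$ as in Section 5. Each $\vartheta^n$ is quasi-surely hedgeable from $0$, and $\vartheta^n\to\vartheta$ pointwise. Theorem 2 gives $0\in\Gamma_{P'}^*(\vartheta)$ for every $P'\in\mathcal P$.

A quasi-sure hedge $V$ of $\vartheta$, from any endowment, would satisfy $V_t-fy\in N$ q.s. This would give $f\delta\le|V_t|$ $P$-almost surely, contrary to Lemma C. Thus $\Gamma(\vartheta)=\emptyset$. ∎

## References

[ADOT] A. Aksamit, S. Deng, J. Obłój, X. Tan, The robust pricing–hedging duality for American options in discrete time financial markets, *Math. Finance* 29 (2019).

[BB] E. Bayraktar, M. Burzoni, On the quasi-sure superhedging duality with frictions, *Finance Stoch.* 24 (2020); arXiv:1809.07516.

[BC] B. Bouchard, J.-F. Chassagneux, Representation of continuous linear forms on the set of ladlag processes and the hedging of American claims under proportional costs, *Electron. J. Probab.* 14 (2009).

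[BDT] B. Bouchard, S. Deng, X. Tan, Super-replication with proportional transaction cost under model uncertainty, *Math. Finance* 29 (2019).

[BN] B. Bouchard, M. Nutz, Arbitrage and duality in nondominated discrete-time models, *Ann. Appl. Probab.* 25 (2015).

[BS] D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.

[BT] B. Bouchard, E. Temam, On the hedging of American options in discrete time markets with proportional transaction costs, *Electron. J. Probab.* 10 (2005), 746–760; arXiv:math/0502189.

[DDK] D. De Vallière, E. Denis, Y. Kabanov, Hedging of American options under transaction costs, *Finance Stoch.* 13 (2009).

[G] P. Grigoriev, On low dimensional case in the fundamental asset pricing theorem with transaction costs, *Statist. Decisions* 23 (2005).

[JBW] S. Jacka, A. Berkaoui, J. Warren, No arbitrage and closure results for trading cones with transaction costs, *Finance Stoch.* 12 (2008); arXiv:math/0602178.

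[KM] C. Kühn, A. Molitor, Prospective strict no-arbitrage and the fundamental theorem of asset pricing under transaction costs, *Finance Stoch.* 23 (2019); arXiv:1811.11621.

[P] T. Pennanen, Convex duality in stochastic optimization and mathematical finance, *Math. Oper. Res.* 36 (2011); arXiv:1006.4083.

[PP] T. Pennanen, A.-P. Perkkiö, Stochastic programs without duality gaps, *Math. Program.* 136 (2012), 91–110.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[RW] R. T. Rockafellar, R. Wets, *Variational Analysis*, Springer, 1998.

[RZ] A. Roux, T. Zastawniak, American and Bermudan options in currency markets with proportional transaction costs, *Acta Appl. Math.* 141 (2016).

[S] W. Schachermayer, The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time, *Math. Finance* 14 (2004), 19–48.

Where an arXiv version is listed, theorem and section numbers refer to that version.
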